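\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\LB}{\Sigma^1_1\mbox{-}\mathtt{LB}}
\newcommand{\BL}{\Delta^1_1\mbox{-}\mathtt{BL}}
\newcommand{\GC}{\mathtt{GC}}
\newcommand{\SGC}{\Sigma^1_1\mbox{-}\mathtt{GC}}
\newcommand{\PGC}{\Pi^1_1\mbox{-}\mathtt{GC}}
\newcommand{\DC}{\Sigma_1\mbox{-}\mathtt{DC}}
\newcommand{\ZF}{\mathtt{ZF}}
\newcommand{\ZFC}{\mathtt{ZFC}}
\newcommand{\ZFCP}{\mathtt{ZFC}\mbox{-}\mathtt{P}}
\newcommand{\wf}{\mathrm{wfExt}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Orb}{\mathrm{Orb}}
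\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mem}{\mathrel{\eta}}
\newcommand{\cat}{{}^{\frown}}

\title{Fragments of Frege's \emph{Grundgesetze} and the Power Set Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Walsh showed that Basic Law~V, together with $\Sigma^1_1$-choice and a global well-ordering schema, has a model whose well-founded extensions satisfy $\ZFC$ without the power set axiom. We determine how much of that schema is compatible with the missing axiom. By our main theorem (Theorem~\ref{thm:main}), every countable model of $\ZFC$ is isomorphic to the well-founded extensions of a model of Basic Law~V and $\Sigma^1_1$-choice in which every non-empty $\Sigma^1_1$-class of objects has a least element. This is optimal: least elements for $\Pi^1_1$-classes refute the power set axiom, and countability cannot be omitted. If only $\Delta^1_1$-comprehension is required, then every model of $\ZF$ arises. Finally, for Walsh's theory with the full schema, we show that a countable model of $\ZFC$ without power set which satisfies $\Sigma_1$-dependent choice arises exactly when it has a largest cardinal (Theorem~\ref{thm:class}).
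\end{abstract}

\section{Introduction}

Basic Law~V of Frege's \emph{Grundgesetze} assigns distinct objects, their extensions, to distinct concepts. It contradicts full comprehension, but by work of Parsons~\cite{Parsons}, Heck~\cite{Heck}, and Ferreira and Wehmeier~\cite{FW} it is consistent with comprehension up to the level $\Delta^1_1$. Extensions carry a natural membership relation, so each model of such a fragment has an inner model of well-founded extensions. Walsh~\cite{Walsh} asked how much set theory this inner model can satisfy. Using projecta in the constructible hierarchy, he obtained all of $\ZFC$ apart from the power set axiom.

Our main theorem (Theorem~\ref{thm:main}) obtains the power set axiom too. In fact the inner model can be any prescribed countable model of $\ZFC$, so these fragments of the \emph{Grundgesetze} exclude no consistent extension of $\ZFC$. Like Walsh's model, ours satisfy $\Sigma^1_1$-choice and carry a well-order of all the objects. The difference is that he postulates least elements for all definable classes, whereas we have them for all $\Sigma^1_1$-classes, and in particular for all concepts. This difference is unavoidable, since least elements for $\Pi^1_1$-classes already refute the power set axiom (Theorem~\ref{thm:obstruction}). We also strengthen Walsh's result for his own theory, replacing the existence of one model by a classification (Theorem~\ref{thm:class}). These results are stated in \S\ref{sec:statements}.

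The closest work since \cite{Walsh} known to us is that of Hamkins~\cite{Hamkins}, who defines in $\ZF$ an extension for each definable class. This gives Basic Law~V with first-order comprehension, the objects being the sets. But if the concepts are to be the classes of a model of set theory, then $\Delta^1_1$-comprehension is a real restriction on that model. For instance, an $\omega$-nonstandard model of $\ZFC$ expands to a model of G\"odel-Bernays class theory with $\Delta^1_1$-comprehension only if it is recursively saturated (Schlipf~\cite{Schlipf}, Enayat~\cite{Enayat}). In our models the sets do not form a concept, and no saturation is needed.

The objects of our models are finite configurations of atoms, and the atoms are ordered in type $\Ord\cdot(1+\mathbb{Q})$. The concepts are the classes which are invariant under suitable finite partial maps. Every class of concepts with common parameters which covers the objects has a set-sized subcover, and this does the work done by recursive saturation in~\cite{FW}. Several ingredients are borrowed. The order is a class-sized analogue of Harrison's~\cite{Harrison}. The partial maps adapt the familiar back-and-forth analysis of ordinals (cf.~\cite{Karp}), and finite supports come from permutation models (cf.~\cite{Jech}). The idea of taking the extension of a concept to be a least description of it, with least parameters, appears in~\cite{Hamkins}. The further task is to choose the descriptions so that no new well-founded extensions appear. We do this by naming descriptions with atoms so sparse that no concept can involve a proper class of them without involving other atoms too.

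The atoms are treated in \S\ref{sec:atoms}, the model is built in \S\ref{sec:construction}, and its well-founded extensions are identified in \S\ref{sec:identify}, where the Main Theorem is proved. The stronger forms of global choice are the subject of \S\ref{sec:gc}, which depends only on \S\ref{sec:statements}.

\section{Fragments of the \emph{Grundgesetze} and Their Inner Models}\label{sec:statements}

We use the framework of \cite[\S2]{Walsh}. There are variables for objects and for $n$-ary concepts for each $n\geq 1$, and coextensive concepts are identical. Besides predication, the signature has function symbols for the sections $R[\bar x]=\{\bar y: R(\bar x,\bar y)\}$ and for the operator $\partial$ from unary concepts to objects. A model has the form $\M=(M,S_1(M),S_2(M),\ldots,\partial)$ with $S_n(M)\subseteq P(M^n)$. \emph{Basic Law~V} says that $\partial$ is injective. A formula is \emph{first-order} if it has no concept quantifiers; it may contain $\partial$ and sections. Prefixing a block of existential (resp.\ universal) concept quantifiers gives a $\Sigma^1_1$-formula (resp.\ $\Pi^1_1$-formula). All schemata allow parameters.

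\begin{defn}
The theory $\BL$ consists of Basic Law~V and comprehension for relations having both a $\Sigma^1_1$- and a $\Pi^1_1$-definition. The theory $\LB$ consists of Basic Law~V, comprehension for first-order formulas, and the following choice schema for $\Sigma^1_1$-formulas~$\varphi$:
\begin{equation}
\forall \bar x\,\exists Y\,\varphi(\bar x,Y)\rightarrow\exists R\,\forall \bar x\,\varphi(\bar x,R[\bar x]).
\end{equation}
\end{defn}

\begin{defn}
The global choice principle $\GC$ adds a linear order $<$ of the objects, which may occur in all schemata, together with the axioms
\begin{equation}
\exists x\,\varphi(x)\rightarrow\exists x\,(\varphi(x)\wedge\forall y<x\,\neg\varphi(y))
\end{equation}
for all formulas $\varphi$. Restricting $\varphi$ to $\Sigma^1_1$- or $\Pi^1_1$-formulas gives $\SGC$ or $\PGC$.
\end{defn}
\noindent Either restriction implies that $<$ is a well-order in the usual second-order sense.

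An \emph{extension} is a member of $\rng(\partial)$, and Frege's membership relation is
\begin{equation}
a\mem b\iff\exists B\,(\partial(B)=b\wedge Ba).
\end{equation}
A collection of objects is \emph{$\eta$-transitive} if it contains all $\eta$-members of its elements. It is \emph{well-founded} if each of its non-empty subconcepts has an $\eta$-minimal element. Let $\TC(x)$ be the intersection of all $\eta$-transitive concepts containing $x$; for an extension $x$, this is written $\mathrm{Trcl}_\eta(\sigma(x))$ in~\cite{Walsh}. The \emph{inner model} of $\M$ is
\begin{equation}
\wf(\M)=\{x\in M:\TC(x)\subseteq\rng(\partial)\mbox{ and }\TC(x)\mbox{ is well-founded}\}
\end{equation}
with the relation $\eta$. We say that $\M$ \emph{realizes} $\N$ if $(\wf(\M),\eta)\cong\N$.

As in \cite{Walsh} and \cite{GHJ}, the theory $\ZFCP$ is $\ZFC$ without power set, formulated with collection and with the well-ordering principle. A \emph{global enumeration} of a model $\N$ of $\ZFCP$ is an injection $F$ from its sets into its ordinals such that $(\N,F)$ satisfies separation and collection for formulas mentioning $F$. By Felgner~\cite{Felgner}, every countable model of $\ZFC$ has a global choice function which may be used in these schemata, and so it has a global enumeration.

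Walsh's main theorem says that some model of $\LB+\GC$ realizes some model of $\ZFCP$. Ours is the following.

\begin{thm}[Main Theorem]\label{thm:main}
Every countable model of $\ZFC$ is realized by a model of $\LB+\SGC$. More generally, so is every model $\N$ of $\ZFCP$, of any cardinality, which has a global enumeration $F$. The realizing model and the isomorphism are definable in $(\N,F)$, uniformly and without parameters.
\end{thm}

\noindent The same construction has a choiceless version, which needs no hypothesis on the model.

\begin{thm}[Choiceless Version]\label{thm:zf}
Every model $\N$ of $\ZF$ is realized by a model of $\BL$. The realizing model and the isomorphism are definable in $\N$, uniformly and without parameters.
\end{thm}

\noindent Both theorems are proved at the end of \S\ref{sec:identify}. By definability, the inner models satisfy separation and collection for all formulas of the Fregean language. By completeness, for any theory $T\supseteq\ZFC$ in the language of set theory, the theory $\LB+\SGC+{}$``the inner model satisfies $T$'' proves of the inner model just the theorems of $T$. The Main Theorem also applies to $H_\kappa$ whenever $\kappa>\omega$ is regular and $|H_\kappa|=\kappa$, for instance to $V_\kappa$ with $\kappa$ inaccessible. These are the structures obtained in \cite[\S2]{Walsh} from Boolos's weakening of Basic Law~V known as New~V~\cite{Boolos}.

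The next theorem shows that the Main Theorem is sharp in two respects.

\begin{thm}[Obstruction Theorem]\label{thm:obstruction}
\leavevmode
\begin{enumerate}[(a)]
\item If $\M\models\LB+\PGC$, then the power set axiom fails in $\wf(\M)$. If moreover $\wf(\M)\models\ZFCP$, then it has a largest cardinal.
\item If $\ZFC$ is consistent, then some model of $\ZFC$ is realized by no model of $\LB+\SGC$.
\end{enumerate}
\end{thm}

For the converse of (a), let $\DC$ be the following schema: if $\varphi$ is $\Sigma_1$ and $\forall s\,\exists y\,\varphi(s,y)$, then for each cardinal $\kappa$ there is a function $g$ on $\kappa$ with $\varphi(g{\restriction}\alpha,g(\alpha))$ for all $\alpha<\kappa$. This holds in every model with a global enumeration and in every $H_{\kappa^+}$. It also holds in every model of $\ZFCP$ in which all sets are countable, because second-order arithmetic proves $\Sigma^1_2$-dependent choice (\cite[\S VII.6]{Simpson}).

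\begin{thm}[Classification Theorem]\label{thm:class}
For a countable model $\N$ of $\ZFCP+\DC$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\N$ is realized by a model of $\LB+\GC$;
\item $\N$ is realized by a model of $\LB+\PGC$;
\item $\N$ has a largest cardinal.
\end{enumerate}
\end{thm}

\noindent This contains Walsh's theorem. His model comes from a compactness argument applied to levels of $L$. Here the inner model is prescribed, it need not satisfy $V=L$, and it may be transitive. We do not classify the models of $\ZFCP$ in which $\DC$ fails.

We end this section with some elementary facts, which need only Basic Law~V and first-order comprehension. Call a concept \emph{grounded} if it is $\eta$-transitive, well-founded, and included in $\rng(\partial)$.

\begin{prop}[Grounded Concepts]\label{prop:grounded}
\leavevmode
\begin{enumerate}[(a)]
\item The inner model is $\eta$-transitive and includes every grounded concept.
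\item The union of two grounded concepts is grounded. If $T$ is grounded and $Z$ is a concept consisting of extensions of subconcepts of $T$, then $T\cup Z$ is grounded.
\item If $T$ is grounded and $R\subseteq T\times T$ is a concept, then the inner model has a set of ordered pairs representing $R$.
\item If the inner model satisfies that every set belongs to a transitive set, then each of its elements belongs to a grounded concept.
\end{enumerate}
\end{prop}
\begin{proof}
For (a), note that $y\mem x$ implies $\TC(y)\subseteq\TC(x)$, and that $\TC(x)\subseteq T$ if $T$ is grounded and contains $x$. In (b) only well-foundedness needs checking. If a subconcept of the union meets the grounded concept $T$, then a minimal element of its intersection with $T$ is minimal outright. Otherwise it lies in the other grounded concept, or else it lies in $Z\setminus T$ and all its elements are minimal.

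For (c), the unordered pair $\partial(\{x,y\})$ is given by the term $\partial(P[x,y])$, where $P=\{(x,y,z):z=x\vee z=y\}$. So two applications of (b) give a grounded concept containing all Kuratowski pairs from $T$. The pairs from $R$ form a subconcept of it, whose extension is in the inner model by (b) and (a). For (d), if $\partial(T)$ is a transitive set of the inner model, then $T$ is $\eta$-transitive by (a), and $T\subseteq\TC(\partial(T))$. Hence $T$ is grounded.
\end{proof}

\section{Atoms and Invariance}\label{sec:atoms}

In \S\S\ref{sec:atoms}--\ref{sec:identify} we treat two settings at once. In the \emph{ordered setting} we argue in $\ZFCP$ with a global enumeration $F$, and in the \emph{unordered setting} we argue in $\ZF$. Classes are definable with parameters, and families of classes are uniformly definable. Every notion, including finiteness, is meant in the sense of the ambient theory, so the arguments apply inside any of its models.

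A \emph{level} is an ordinal power $\omega^\beta$ with $\beta$ a non-zero limit. The levels form a closed unbounded class, and $\lambda,\mu,\nu$ range over them. In each setting we define a class $I$ of \emph{atoms}, an injection $c:V\to I$, sets $K_\lambda\subseteq I_\lambda\subseteq I$, and a notion of \emph{$\lambda$-map}. The atoms $c(v)$ are called \emph{marked}.

\begin{defn}
In the ordered setting, let $I=\mathbb{Q}_{\geq0}\times\Ord$, ordered lexicographically, and put
\[
c(v)=(0,\omega^{F(v)+1}),\qquad K_\lambda=\{0\}\times\lambda,\qquad I_\lambda=\mathbb{Q}_{\geq0}\times\lambda.
\]
The \emph{$\lambda$-blocks} are the intervals $\{(q,\lambda\cdot\gamma+\delta):\delta<\lambda\}$, and $\delta$ is the \emph{offset} of the displayed atom. The first block is $K_\lambda$. A \emph{$\lambda$-map} is a finite, strictly increasing partial function $f$ from $I$ to $I$ which preserves offsets, and which preserves in both directions the relations of lying in the same $\lambda$-block and of lying in $K_\lambda$.

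In the unordered setting, let $I=(\{0\}\times V)\cup(\{1\}\times\omega)$, and put
\[
c(v)=(0,v),\qquad K_\lambda=\{0\}\times V_\lambda,\qquad I_\lambda=K_\lambda\cup(\{1\}\times\omega).
\]
A \emph{$\lambda$-map} is a finite partial injection $f$ from $I$ to $I$ such that $f(a)=a$ whenever $a$ or $f(a)$ lies in $K_\lambda$.
\end{defn}

This last property holds in the ordered setting too. In both settings, the sets $I_\lambda$ increase continuously and exhaust $I$, and every set of marked atoms is included in some $K_\lambda$. The $\lambda$-maps include the finite identity maps and are closed under restriction, inversion and composition. If $\lambda<\mu$, then each $\mu$-map is a $\lambda$-map. In the ordered setting this is because $\mu=\lambda\cdot\theta$ for a limit ordinal $\theta$, so that all $\mu$-blocks are divided in the same way into a $\theta$-sequence of $\lambda$-blocks.

The letter $p$ always denotes a finite set of atoms. A map \emph{fixes} $p$ if it is defined on $p$ and is the identity there.

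\begin{prop}\label{prop:maps}
Let $s$ be a finite set of atoms.
\begin{enumerate}[(a)]
\item \emph{(Extension)} If $\lambda<\mu$, then every $\mu$-map extends to a $\lambda$-map defined on $s$.
\item \emph{(Shrinking)} If $p\subseteq I_\lambda$, then some $\lambda$-map fixes $p$ and sends $s$ into $I_\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
In the unordered setting, extend the given map, or the identity on $p$, by fixing the remaining atoms of $s\cap K_\lambda$ and sending the other remaining atoms of $s$ to unused elements of $\{1\}\times\omega$.

Now consider the ordered setting. For (a), let $f$ be a $\mu$-map, and assume $\dom(f)\subseteq s$. Let $\mathcal B$ consist of $K_\mu$ and the $\mu$-blocks meeting $\dom(f)$. Then $f$ extends to an increasing map $\hat f$ on $\bigcup\mathcal B$ which is the identity on $K_\mu$ and carries each $B\in\mathcal B$ onto a $\mu$-block, preserving offsets. Use $\hat f$ on $s\cap\bigcup\mathcal B$. For $B\in\mathcal B$, let $s_B$ consist of those atoms of $s\setminus\bigcup\mathcal B$ for which $B$ is the last member of $\mathcal B$ below them. The block $\hat f``B$ has no last $\lambda$-block. So we may send the $\lambda$-blocks meeting $s_B$, in order and preserving offsets, to $\lambda$-blocks of $\hat f``B$ lying above both $K_\lambda$ and $\hat f``(s\cap B)$. The resulting map on $s$ is a $\lambda$-map.

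For (b), the $\lambda$-blocks included in $I_\lambda$ are ordered like $\mathbb{Q}_{\geq0}$, beginning with $K_\lambda$. So the finitely many blocks meeting $s\cup p\cup K_\lambda$ can be sent in order to blocks in $I_\lambda$, leaving $K_\lambda$ and the blocks meeting $p$ in place.
\end{proof}

An \emph{object} is a finite set of finite sequences of atoms, and $U$ is the class of objects. We regard a sequence $\bar a$ of atoms as an object by identifying it with $\{\bar a\}$. Write $\at(x)$ for the set of atoms occurring in $x$, and $U_\lambda$ for the set of objects $x$ with $\at(x)\subseteq I_\lambda$. A map defined on $\at(x)$ acts on $x$ entrywise. For tuples of objects, write $\bar x\sim_\lambda\bar y$ if some $\lambda$-map carries $\bar x$ to $\bar y$. This is an equivalence relation.

\begin{defn}
A class $X\subseteq U^n$ is \emph{$(\lambda,p)$-invariant} if $\bar x\in X\leftrightarrow f\bar x\in X$ whenever $f$ is a $\lambda$-map which fixes $p$ and is defined on the atoms of $\bar x$. It is a \emph{$p$-concept} if it is $(\lambda,p)$-invariant for some $\lambda$, and a \emph{concept} if it is a $p$-concept for some $p$.
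\end{defn}

Invariance persists when $\lambda$ and $p$ are enlarged. By Shrinking, if $p\subseteq I_\lambda$, then a $(\lambda,p)$-invariant class $X$ consists of the images of the members of $X\cap U_\lambda^n$ under the $\lambda$-maps fixing $p$. Thus $X$ is coded by the set $(\lambda,p,X\cap U^n_\lambda)$. Through these codes we may quantify over concepts and speak of sets and classes of them.

The following are $\emptyset$-concepts: the relation $\sim_\lambda$ on $n$-tuples and each of its equivalence classes; the relation $\bar b=\langle c(v)\rangle\cat\bar a$, for fixed $v$; and every relation respected by all finite injections of atoms. The last kind includes identity, being a sequence, being a shorter sequence, and membership of a sequence in an object.

\begin{prop}[Closure]\label{prop:closure}
\leavevmode
\begin{enumerate}[(a)]
\item Unions and intersections of set-indexed families of $n$-ary $p$-concepts are $p$-concepts.
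\item A relation which is first-order definable over $U$ from $p$-concepts, and from objects with atoms in $p$, is a $p$-concept.
\item If $X$ is $(\lambda,\at(\bar a))$-invariant, then
\[
\Orb_\lambda(\bar a,X)=\{(\bar b,\bar y):(\bar b,\bar y)\sim_\lambda(\bar a,\bar x)\mbox{ for some }\bar x\in X\}
\]
is $(\lambda,\emptyset)$-invariant, and its section at $\bar a$ is $X$. So every concept is a section $S[u]$ of an $\emptyset$-concept $S$ at an object $u$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a), replacement gives one level $\lambda$ at which the whole family is $(\lambda,p)$-invariant. In (b), Boolean operations, changes of variables and parameters are immediate. Suppose $X\subseteq U^{n+1}$ is $(\lambda,p)$-invariant and $\mu>\lambda$. If $(\bar x,y)\in X$ and $f$ is a $\mu$-map fixing $p$ and defined on the atoms of $\bar x$, extend it to a $\lambda$-map $g$ defined on $\at(y)$. Then $(f\bar x,gy)\in X$. The same argument applies to $f^{-1}$, so the projection of $X$ is $(\mu,p)$-invariant. Part (c) holds because a map which carries $\bar a$ to itself fixes $\at(\bar a)$.
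\end{proof}

\begin{prop}[Covering]\label{prop:cover}
If a class $\mathcal C$ of $p$-concepts covers $U^n$, then some set of members of $\mathcal C$ covers $U^n$.
\end{prop}
\begin{proof}
Choose $\lambda_0$ with $p\subseteq I_{\lambda_0}$. Let $\lambda_{k+1}$ be the least level above $\lambda_k$ such that each element of $U_{\lambda_k}^n$ belongs to a $(\lambda_{k+1},p)$-invariant member of $\mathcal C$. This exists by collection. Put $\lambda=\sup_k\lambda_k$. Since $U_\lambda^n=\bigcup_k U^n_{\lambda_k}$, collection gives a set of $(\lambda,p)$-invariant members of $\mathcal C$ covering $U_\lambda^n$. For any $\bar x\in U^n$, Shrinking gives a $\lambda$-map $f$ fixing $p$ with $f\bar x\in U^n_\lambda$. A member of our set which contains $f\bar x$ also contains $\bar x$.
\end{proof}

In the ordered setting we order the objects as follows. The \emph{shape} of $x$ results from replacing the $i$-th smallest atom of $x$ by the number $i$. Fix a definable enumeration of the shapes in type $\omega$. Let $x<y$ if the shape of $x$ comes earlier, or if the shapes agree and the increasing enumeration of $\at(x)$ lexicographically precedes that of $\at(y)$. This is a linear order. It is an $\emptyset$-concept, since $\lambda$-maps are increasing.

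\begin{prop}[Least Elements]\label{prop:least}
In the ordered setting, if $X\subseteq U$ is non-empty and is the union of a class of $p$-concepts, then $X$ has a $<$-least element.
\end{prop}
\begin{proof}
Let $Q$ consist of $0$ and the first coordinates of the atoms in $p$, and let $J=Q\times\Ord$. As $Q$ is finite, every non-empty subclass of $J$ has a least element. Hence so does every non-empty class of objects with atoms in $J$: minimize the shape, and then the atoms one at a time. It therefore suffices to find, for each $x\in X$, some $y\in X$ with $y\leq x$ and $\at(y)\subseteq J$.

Let $x$ belong to a $(\lambda,p)$-invariant subclass of $X$, and put $s=p\cup\at(x)$. For $q\in Q$, let $s_q$ consist of the atoms $(r,\alpha)\in s\setminus J$ such that $q$ is the largest member of $Q$ below $r$. Send the $\lambda$-blocks meeting $s_q$, in order and preserving offsets, to blocks in $\{q\}\times\Ord$ lying above both $K_\lambda$ and $s\cap(\{q\}\times\Ord)$. Together with the identity on $s\cap J$, this gives a $\lambda$-map $f$ which fixes $p$, has range in $J$, and satisfies $f(a)\leq a$ throughout. Take $y=fx$.
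\end{proof}

\section{The Construction Theorem}\label{sec:construction}

We now give each unary concept a canonical description, which will serve as its extension.

\begin{defn}
For a unary concept $X$, let $\ell(X)$ be the least $\lambda$ such that $X$ is $(\lambda,p)$-invariant for some $p$. A \emph{support} of $X$ is a sequence $\bar a$ such that $X$ is $(\ell(X),\at(\bar a))$-invariant. In the unordered setting, all supports of least length are \emph{preferred}. In the ordered setting, only the $<$-least of these is preferred.
\end{defn}

\noindent Note that $X$ is $(\nu,\at(\bar a))$-invariant if and only if
\begin{equation}\label{eq:support}
\forall y\,\forall z\,\big((\bar a,y)\sim_\nu(\bar a,z)\rightarrow(Xy\leftrightarrow Xz)\big).
\end{equation}

\begin{prop}
The preferred supports of a unary concept $X$ form a finite non-empty set.
\end{prop}
\begin{proof}
In the ordered setting, the supports of least length form a concept by (\ref{eq:support}) and Closure, so Proposition~\ref{prop:least} applies.

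In the unordered setting, put $\lambda=\ell(X)$. Every $\lambda$-map extends to a permutation of $I$ which moves only finitely many atoms, none of them in $K_\lambda$. So $X$ is $(\lambda,p)$-invariant just in case it is preserved by all transpositions of atoms outside $K_\lambda\cup p$. Suppose this holds for both $p$ and $p'$. Given distinct $a,b\notin K_\lambda\cup(p\cap p')$, choose $d\notin K_\lambda\cup p\cup p'\cup\{a,b\}$. Both $(a\,d)$ and $(b\,d)$ preserve $X$, and hence so does $(a\,b)=(a\,d)(b\,d)(a\,d)$. Thus $X$ is $(\lambda,p\cap p')$-invariant. So there is a smallest $p$ for which $X$ is $(\lambda,p)$-invariant, and the preferred supports are its enumerations without repetition.
\end{proof}

If $\bar a$ is a preferred support of $X$ and $\lambda=\ell(X)$, the \emph{pattern} of $X$ over $\bar a$ is the set
\[
e(X,\bar a)=\big(\lambda,\ \Orb_\lambda(\bar a,X)\cap U_\lambda^2\big).
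\]
For a pattern $e=(\lambda,A)$, let $R_e$ be the closure of $A$ under $\sim_\lambda$, which is an $\emptyset$-concept. By Shrinking and Proposition~\ref{prop:closure}(c),
\begin{equation}\label{eq:decode}
R_{e(X,\bar a)}[\bar a]=X.
\end{equation}
We define the extension of $X$ to be the object
\begin{equation}\label{eq:ext}
\partial(X)=\{\langle c(e(X,\bar a))\rangle\cat\bar a:\bar a\mbox{ is a preferred support of }X\}.
\end{equation}
Any member of $\partial(X)$ determines $X$ by (\ref{eq:decode}). So $\partial$ is injective.

\begin{prop}[Extensions of Sections]\label{prop:graph}
If $R\subseteq U^{n+1}$ is a $p$-concept, where $n\geq0$, then so is $\{(\bar x,y):y=\partial(R[\bar x])\}$.
\end{prop}
\begin{proof}
Let $R$ be $(\lambda,p)$-invariant. Each section $R[\bar x]$ is $(\lambda,p\cup\at(\bar x))$-invariant, so $\ell(R[\bar x])\leq\lambda$. For each $\nu\leq\lambda$, the relation ``$R[\bar x]$ is $(\nu,\at(\bar a))$-invariant'' between $\bar x$ and $\bar a$ is a $p$-concept, by (\ref{eq:support}) and Closure. Minimizing the level takes a set-indexed conjunction, and minimizing the support is first-order. Hence the following are $p$-concepts, for all $\nu\leq\lambda$ and $w\in U_\nu^2$:
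\begin{align*}
Q_\nu(\bar x,\bar a)&\iff \ell(R[\bar x])=\nu\mbox{ and $\bar a$ is a preferred support of }R[\bar x],\\
Q_{\nu,w}(\bar x,\bar a)&\iff Q_\nu(\bar x,\bar a)\wedge\exists z\,(R(\bar x,z)\wedge(\bar a,z)\sim_\nu w).
\end{align*}
There are only set many of these. Choose $\mu$ such that $p\subseteq I_\mu$ and all of them are $(\mu,p)$-invariant.

If $Q_\nu(\bar x,\bar a)$ holds, then $e(R[\bar x],\bar a)=(\nu,\{w\in U^2_\nu:Q_{\nu,w}(\bar x,\bar a)\})$. So the value of the function $(\bar x,\bar a)\mapsto e(R[\bar x],\bar a)$ on $\bigcup_\nu Q_\nu$ is unchanged when a $\mu$-map fixing $p$ is applied to its argument. Thus the fibre $Q^e$ over each value $e$ is a $p$-concept. By Shrinking, each value is attained on $U_\mu^{n+1}$, so the values form a set $E$. Now
\[
\bar b\in\partial(R[\bar x])\iff\bigvee_{e\in E}\exists\bar a\,\big(Q^e(\bar x,\bar a)\wedge\bar b=\langle c(e)\rangle\cat\bar a\big),
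\]
and this relation is a $p$-concept by Closure. Finally, $y=\partial(R[\bar x])$ says that the two objects contain the same sequences, so Closure applies once more.
\end{proof}

\begin{thm}[Construction Theorem]\label{thm:construction}
Let $\M$ consist of the objects, the concepts, and the operator (\ref{eq:ext}). Then $\M\models\BL$. In the ordered setting, $(\M,<)\models\LB+\SGC$.
\end{thm}
\begin{proof}
Sections of concepts are concepts, and we have already checked Basic Law~V. Say that a formula with parameters is \emph{over $p$} if its concept parameters are $p$-concepts and its object parameters have their atoms in $p$. Every formula with parameters is over some $p$.

By induction on terms over $p$ with free object variables $\bar x$, the graph of each object term is a $p$-concept, and so is $\{(\bar x,\bar y):\bar y\in\tau(\bar x)\}$ for each concept term $\tau$. The step for sections uses Closure, and the step for $\partial$ is Proposition~\ref{prop:graph}. By Closure again, every first-order formula over $p$ defines a $p$-concept. This gives first-order comprehension.

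Next consider a $\Sigma^1_1$-formula $\exists Z_1\cdots\exists Z_k\,\psi(\bar x,Z_1,\ldots,Z_k)$ over $p$. By Proposition~\ref{prop:closure}(c), the class it defines is the union, over all $\emptyset$-concepts $S_1,\ldots,S_k$ of the right arities, of the classes
\[
\{\bar x:\exists u_1\cdots\exists u_k\,\psi(\bar x,S_1[u_1],\ldots,S_k[u_k])\}.
\]
These are $p$-concepts. Therefore:
\begin{equation}\label{eq:sigma}
\mbox{every $\Sigma^1_1$-formula over $p$ defines the union of a class of $p$-concepts.}
\end{equation}
Suppose that $X\subseteq U^n$ and its complement both have $\Sigma^1_1$-definitions over $p$. By (\ref{eq:sigma}) and Covering, $U^n$ is covered by a set of $p$-concepts, each included in $X$ or disjoint from it. So $X$ is a $p$-concept by Closure. This gives $\Delta^1_1$-comprehension.

Now assume the ordered setting. Then $\SGC$ follows from (\ref{eq:sigma}) and Proposition~\ref{prop:least}. For choice, suppose $\M\models\forall\bar x\,\exists Y\,\varphi(\bar x,Y)$, where $\varphi$ is $\Sigma^1_1$ over $p$ and $\bar x$ has length $n$. Consider the pairs $(W,S)$ such that $W\subseteq U^{n+1}$ is a $p$-concept, $S$ is an $\emptyset$-concept, and $W(\bar x,u)$ always implies $\varphi(\bar x,S[u])$. By Proposition~\ref{prop:closure}(c), and by (\ref{eq:sigma}) applied to the formulas $\varphi(\bar x,S[u])$, the projections $\{\bar x:\exists u\,W(\bar x,u)\}$ cover $U^n$. Covering, collection and the well-ordering principle give a sequence $(W_i,S_i)_{i<\gamma}$ of such pairs whose projections still cover $U^n$. Given $\bar x$, let $i$ be least with $W_i[\bar x]\neq\emptyset$, let $u$ be the $<$-least element of $W_i[\bar x]$, and put $R[\bar x]=S_i[u]$. Then $R$ is a $p$-concept by Closure, and $\varphi(\bar x,R[\bar x])$ holds for all $\bar x$.
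\end{proof}

\section{Recovering the Sets as the Well-Founded Extensions}\label{sec:identify}

It remains to show that the inner model of $\M$ is a copy of $V$. This is where the sparseness of the marked atoms is used. Call an object \emph{marked} if all its atoms are marked.

\begin{prop}[Marked Concepts]\label{prop:marked}
A class $X$ of marked objects is a concept if and only if it is a set. In that case, each entry of a preferred support of $X$ occurs in a member of~$X$.
\end{prop}
\begin{proof}
If $X$ is a set, then the atoms of its members lie in some $K_\lambda$, and $X$ is $(\lambda,\emptyset)$-invariant. Conversely, let $X$ be $(\lambda,p)$-invariant, and let $s$ be the class of atoms outside $K_\lambda$ which occur in members of $X$. We claim that $s\subseteq p$ in the unordered setting, and that in the ordered setting each element of $s$ is the first point of a $\lambda$-block meeting $p$.

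Let $a\in s$ occur in $x\in X$. In the unordered setting, if $a\notin p$, send $a$ to an atom of $\{1\}\times\omega$ outside $p$ and fix the rest of $p\cup\at(x)$. This $\lambda$-map carries $x$ to an unmarked member of $X$, which is impossible.

In the ordered setting, write $a=(0,\omega^{\xi+1})$ and $\lambda=\omega^\beta$. Since $a\notin K_\lambda$ and $\beta$ is a limit, we have $\beta<\xi+1$. So $a=(0,\lambda\cdot\theta)$ for a limit ordinal $\theta$. In particular $a$ is the first point of its block, and is the only marked atom there. Suppose this block misses $p$. Choose $\gamma$ with $1\leq\gamma<\theta$ so that all atoms of $p\cup\at(x)$ below $a$ are below $(0,\lambda\cdot\gamma)$. Send $a$ to $(0,\lambda\cdot\gamma+\lambda)$ and fix the rest of $p\cup\at(x)$. This is a $\lambda$-map. The ordinal $\lambda\cdot\gamma+\lambda$ is a sum of two smaller ordinals, so it is not a power of $\omega$. Again $X$ has an unmarked member, and this contradiction proves the claim.

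By the claim $s$ is finite, and so $X$ is a set. Moreover $X$ is $(\lambda,s)$-invariant, because a $\lambda$-map fixing $s$ cannot move a member of $X$, and neither can its inverse. Now apply all this with $\lambda=\ell(X)$ and $p=\at(\bar a)$, where $\bar a$ is a preferred support. Every enumeration of $s$ is a support, so $\bar a$ has length at most $|s|$. In the unordered setting the claim gives $p=s$. In the ordered setting it shows that $\bar a$ lists exactly one atom from the block of each element of $s$. Replacing each entry by the first point of its block gives a support of the same length and shape which is $\leq\bar a$. This support must be $\bar a$ itself, so again $p=s$.
\end{proof}

\begin{thm}[Identification Theorem]\label{thm:identify}
In either setting, the recursion $j(v)=\partial(j``v)$ defines an isomorphism $j:(V,\in)\to(\wf(\M),\eta)$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:marked} and (\ref{eq:ext}), a set of marked objects is a concept and its extension is marked. So the recursion is legitimate and its values are marked. Basic Law~V and $\in$-induction show that $j$ is injective, and the $\eta$-members of $j(v)$ are exactly the objects $j(w)$ with $w\in v$. For a transitive set $t$, the concept $j``t$ is grounded, by foundation. Hence $\rng(j)\subseteq\wf(\M)$ by Proposition~\ref{prop:grounded}(a).

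Toward the converse, let $Y\subseteq\rng(\partial)$ be a $p$-concept. Let $E(Y)$ be the class of patterns $e$ such that $c(e)$ is the first entry of a sequence in some member of $Y$. By Closure, the one-term sequences formed from these first entries make up a concept. They are marked, so $E(Y)$ is a set by Proposition~\ref{prop:marked}. By (\ref{eq:decode}), an object $z$ is an $\eta$-member of some element of $Y$ if and only if
\begin{equation}\label{eq:members}
\bigvee_{e\in E(Y)}\exists y\,\exists\bar a\,\big(Yy\wedge\langle c(e)\rangle\cat\bar a\in y\wedge R_e(\bar a,z)\big).
\end{equation}
So these objects $z$ form a $p$-concept, with the same $p$.

Now let $x\in\wf(\M)$ and $p=\at(x)$. For $k<\omega$, let $T_k$ be the class of objects reached from $x$ by a descending $\eta$-chain of exactly $k$ steps, and let $T=\bigcup_kT_k$. By induction on $k$ we have $T_k\subseteq\TC(x)\subseteq\rng(\partial)$. A second induction, using (\ref{eq:members}), shows that each $T_k$ is a $p$-concept. So $T$ is an $\eta$-transitive concept included in $\TC(x)$.

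We show by $\in$-induction that $j(v)\in T$ implies $\at(j(v))\subseteq c``E(T)$. By (\ref{eq:ext}), an atom of $j(v)$ is either some $c(e)$ with $e\in E(T)$, or an entry of a preferred support of $j``v$. In the second case, Proposition~\ref{prop:marked} shows that it occurs in some $j(w)$ with $w\in v$. Since $j(w)\in T$, the induction hypothesis applies.

As $E(T)$ is a set, it follows that $T\cap\rng(j)$ is a set of marked objects, and hence a concept. So $T\setminus\rng(j)$ is a subconcept of $\TC(x)$. If it were non-empty, it would have an $\eta$-minimal element $\partial(Y)$, and then $Y\subseteq T\cap\rng(j)$. By separation and replacement, $Y=j``v$ for some set $v$. But then $\partial(Y)=j(v)$, a contradiction. Therefore $x\in T\subseteq\rng(j)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:zf}]
Carry out the ordered construction in $(\N,F)$, or the unordered construction in $\N$. Take $S_n(M)$ to consist of the relations on $U^{\N}$ which have concept codes in $\N$. The definitions use no parameters, and each formula of the Fregean language translates into a formula about these codes. Theorems~\ref{thm:construction} and~\ref{thm:identify}, applied in the model, give the required axioms and the isomorphism. For a countable model of $\ZFC$, the enumeration $F$ is supplied by Felgner's theorem.
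\end{proof}

\section{Global Choice and the Largest Cardinal}\label{sec:gc}

With least elements for $\Pi^1_1$-classes, the whole universe of objects can be copied into the inner model. Cantor's argument then applies to the copy.

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
(a) Work in $\M$, where $\PGC$ amounts to induction along $<$ for $\Sigma^1_1$-formulas. Let $A(R,x)$ be the first-order formula
\[
\forall y\leq x\ \big(R[y]=\{\partial(R[z]):z<y\}\big).
\]
If $A(R,x)$ and $A(R',x')$, then $R[y]=R'[y]$ for all $y\leq\min(x,x')$, since there can be no least counterexample. Suppose that $\exists R\,A(R,y)$ for all $y<x$. Choice gives $S$ with $A(S[y],y)$ for all $y<x$. Put $R[y]=S[y][y]$ for $y<x$, and $R[x]=\{\partial(S[y][y]):y<x\}$. The agreement just noted gives $A(R,x)$. By induction, $\forall x\,\exists R\,A(R,x)$. Choosing and gluing once more, we get a single $R$ with $A(R,x)$ for all $x$.

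Put $h(x)=\partial(R[x])$. If $h$ is not injective, take the least $x$ such that $h(x)=h(y)$ for some $y>x$. Then $h(x)\in R[y]=R[x]$, so $h(x)=h(z)$ for some $z<x$, against the choice of $x$. So $h$ is injective, and $h(y)\mem h(x)$ holds exactly when $y<x$. Its range $O$ is therefore a grounded concept. By Proposition~\ref{prop:grounded}, the extension of every subconcept of $O$ is in the inner model. In particular $\rho=\partial(O)$ is an ordinal there.

Suppose that $\partial(P)$ is the power set of $\rho$ in the inner model. Then $P\subseteq\rng(\partial)$, so choice gives $S'$ with $\partial(S'[y])=y$ for all $y$ in $P$. Let
\[
D=\{h(y):Py\wedge\neg S'(y,h(y))\},\qquad d=\partial(D).
\]
Since $D\subseteq O$, we have $Pd$ and $S'[d]=D$. Thus $h(d)\in D$ if and only if $h(d)\notin D$. So the power set axiom fails.

Suppose further that the inner model satisfies $\ZFCP$, and let $\partial(X)$ be any of its elements. By Proposition~\ref{prop:grounded}(b)--(d), the concept $h{\restriction}X$ is represented in the inner model, where it injects $\partial(X)$ into $\rho$. So $|\rho|$ is the largest cardinal.

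(b) If $\ZFC$ is consistent, it has a model with no global choice function definable from parameters (Easton; see \cite{Felgner2}). This property is preserved by elementary equivalence. By a theorem of Keisler and Shelah \cite{Keisler,Shelah}, every completion of $\ZFC$ has a \emph{rather classless} model, that is, one in which every collection that meets each set in a set is definable from parameters. Let $\N$ have both properties, and suppose that it is the inner model of some $\M\models\LB+\SGC$. By Proposition~\ref{prop:grounded}(c) and (d), the restriction of $<$ to any set of $\N$ is a set of $\N$. So the restriction of $<$ to $\N$ is definable in $\N$. Each non-empty set of $\N$ has a $<$-least member, because its members form a concept. This defines a global choice function, a contradiction.
\end{proof}

For the Classification Theorem we follow Walsh in taking the objects to be the members of an ordinal and the concepts to be the relations on it. His extension operator comes from the projectum. Ours is added generically without adding sets, as Felgner~\cite{Felgner} added a global choice function.

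\begin{proof}[Proof of Theorem~\ref{thm:class}]
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{thm:obstruction}(a). So assume that $\N$ has a largest cardinal $\kappa$.

\emph{The model.} In $\N$, a \emph{condition} is a pair $(f,B)$, where $f$ is an injection from a set of subsets of $\kappa$ into $\kappa$, and $B\subseteq\kappa\setminus\rng(f)$ has size $\kappa$. A condition $(f',B')$ \emph{extends} $(f,B)$ if
\[
f\subseteq f',\qquad B'\subseteq B,\qquad\rng(f')\subseteq\rng(f)\cup B.
\]
As $\N$ is countable, there is a filter $G$ meeting every dense class of conditions definable in $\N$ from parameters. Let $\partial$ be the union of the functions occurring in $G$. Any set of subsets of $\kappa$ in $\N$ has size at most $\kappa$, so it can be added to $\dom(f)$ using half of $B$. Hence each such set is included in $\dom(f)$ for some $(f,B)\in G$. Let $\M$ have as objects the elements of $\kappa$ in their usual order, as $n$-ary concepts the subsets of $\kappa^n$ in $\N$, and as extension operator $\partial$. Then $\M$ satisfies Basic Law~V.

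Let $\psi(\bar x,\bar R)$ be first-order, with all parameters displayed. Each unary concept term in it denotes a unary section of some $R_i$, or a unary $R_i$ itself. Say that $f$ \emph{verifies} $\psi(\bar x,\bar R)$ if $\dom(f)$ contains all such sets and $\psi(\bar x,\bar R)$ is true when $\partial$ is read as $f$. This is a $\Delta_0$-property of $f,\bar x,\bar R,\kappa$, and it persists when $f$ is enlarged. If $(f,B)\in G$ and $\dom(f)$ contains all such sets, then for all $\bar x$ it is equivalent to $\M\models\psi(\bar x,\bar R)$. So separation in $\N$ gives first-order comprehension in $\M$.

\emph{Choice.} Suppose $\M\models\forall\bar x\,\exists\bar R\,\psi(\bar x,\bar R)$, where $\psi$ is first-order and we now suppress fixed parameters. In $\N$, list the tuples $\bar x$ as $\bar x_\alpha$ for $\alpha<\kappa$. Say that $f$ \emph{settles} $\alpha$ if it verifies $\psi(\bar x_\alpha,\bar R)$ for some $\bar R$. We claim that the conditions of the following two kinds are together dense: those which settle every $\alpha$, and those for which there is an $\alpha$ that no extension settles.

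Suppose that $(f,B)$ has no extension of the second kind. Partition $B$ into sets $B_\alpha$ of size $\kappa$, for $\alpha\leq\kappa$. We seek an increasing sequence $(f_\alpha)_{\alpha<\kappa}$ of injections extending $f$, each defined on a set of subsets of $\kappa$, such that $f_\alpha$ settles $\alpha$ and $\rng(f_\alpha)\subseteq\rng(f)\cup\bigcup_{\beta\leq\alpha}B_\beta$. Given earlier terms which meet the requirements other than settling, the pair $(f\cup\bigcup_{\beta<\alpha}f_\beta,B_\alpha)$ is a condition extending $(f,B)$. So it has an extension settling $\alpha$, and this supplies a suitable $f_\alpha$. Settling is $\Sigma_1$ and the other requirements are $\Delta_0$, so $\DC$ gives the whole sequence. Then $(\bigcup_\alpha f_\alpha,B_\kappa)$ extends $(f,B)$ and is of the first kind. This proves the claim.

Every $\alpha$ is settled by some member of $G$, so $G$ contains no condition of the second kind. Thus a single member of $G$ settles every $\alpha$. Collection and the well-ordering principle in $\N$ now give a sequence of witnesses $\bar R_\alpha$, and these are the sections of relations in $\N$. This proves $\Sigma^1_1$-choice.

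\emph{Least elements.} Write formulas with $\neg$, $\vee$ and $\exists$. A condition $(f,B)$ \emph{forces} a first-order sentence with parameters if $f$ verifies it. For the other sentences, it forces a disjunction if it forces a disjunct, an existential sentence if it forces an instance, and $\neg\varphi$ if no extension forces $\varphi$. For each formula this relation is definable in $\N$ and persists under extension. By induction on formulas, using genericity for negation, a sentence holds in $\M$ exactly when some member of $G$ forces it.

Suppose that $r\in G$ forces an instance of $\varphi(x)$. Given an extension $r'$ of $r$, take in $\N$ the least $\alpha<\kappa$ such that some extension $r''$ of $r'$ forces $\varphi(\alpha)$. No extension of $r''$ forces $\varphi(\beta)$ with $\beta<\alpha$. Conditions $r''$ with these two properties, for some $\alpha$, are thus dense below $r$, and one of them lies in $G$. Its $\alpha$ is the least object satisfying $\varphi$ in $\M$. Hence $\M\models\GC$.

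\emph{The inner model.} Let $t$ be a transitive set of $\N$ and let $(f,B)$ be a condition. Choose an injection $k:t\to B$ with $|B\setminus\rng(k)|=\kappa$, and define by recursion on $a\in t$
\[
j_t(a)=\begin{cases}f(j_t``a)&\mbox{if }j_t``a\in\dom(f),\\ k(a)&\mbox{otherwise.}\end{cases}
\]
Since $f$ and $k$ are injections with disjoint ranges, $\in$-induction shows that $j_t$ is injective. So $f\cup\{(j_t``a,j_t(a)):a\in t\}$, paired with $B\setminus\rng(k)$, is a condition extending $(f,B)$. By genericity, for each $t$ there is an injection $j_t$ in $\N$ such that
\begin{equation}\label{eq:jt}
j_t(a)=\partial(j_t``a)\quad\mbox{for all }a\in t.
\end{equation}
Two functions in $\N$ which satisfy (\ref{eq:jt}) on transitive sets agree on their common domain, by foundation in $\N$. So the union $j$ of the $j_t$ embeds $\N$ into $(M,\eta)$. Each $j``t$ is grounded, since its subconcepts are sets of $\N$. Hence $\rng(j)\subseteq\wf(\M)$.

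Conversely, let $x\in\wf(\M)$. For a condition $(f,B)$, let $T_f$ be the least subset of $\kappa$ in $\N$ which contains $x$ and includes $X$ whenever it contains $f(X)$. If $T_f\not\subseteq\rng(f)$, then after deleting at most one point from $B$ we have $T_f\not\subseteq\rng(f)\cup B$. So some $(f,B)\in G$ satisfies either $T_f\subseteq\rng(f)$ or $T_f\not\subseteq\rng(f)\cup B$. The second alternative is impossible, because
\[
T_f\subseteq\TC(x)\subseteq\rng(\partial)\subseteq\rng(f)\cup B.
\]
So $T_f\subseteq\rng(f)$. It follows that $T_f$ is $\eta$-transitive and that the restriction of $\eta$ to $T_f$ is a set of $\N$. This relation is extensional, and it is well-founded in $\N$ because $T_f\subseteq\TC(x)$. The inverse of its Mostowski collapse in $\N$ satisfies (\ref{eq:jt}), and so agrees with $j$. Hence $x\in\rng(j)$, and $\M$ realizes $\N$.
\end{proof}

\end{document}
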